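\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{On $q$-analogues of the $2m$ functions theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Christofides's $q$-analogue of the four functions theorem to the
setting of the $2m$ functions theorem of Rinott--Saks and Aharoni--Keich. We
prove two coefficientwise inequalities for every $m$, each of which is
Christofides's theorem when $m=2$. We then show that the literal $q$-analogue
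of the $2m$ functions theorem is false for every $m\geq3$, by a polynomial
factor. On chains, where it becomes an inequality for permanents, we prove it
in two cases.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $[n]=\{1,\dots,n\}$, and $\mathcal{P}(n)$ is the lattice of
subsets of $[n]$. The letter $L$ stands for a finite distributive lattice with
rank function $r$, and functions on $L$ take non-negative real values. For
such a function we put
\[
P(f;q)=\sum_{x\in L}f(x)q^{r(x)}.
\]
We write $[q^a]Q$ for the coefficient of $q^a$ in $Q$, and $Q\ll Q'$ if
$[q^a]Q\leq[q^a]Q'$ for all $a$. In answer to a question of
Bj\"orner~\cite{Bj}, Christofides~\cite{Ch} proved the following result. At
$q=1$ it gives the four functions theorem of Ahlswede and Daykin~\cite{AD}.

\begin{theorem}\label{q4FT}
If $f_1(x)f_2(y)\leq g_1(x\vee y)g_2(x\wedge y)$ for all $x,y\in L$, then
\[
P(f_1;q)P(f_2;q)\ll P(g_1;q)P(g_2;q).
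\]
\end{theorem}

In~\cite{Ch} the four sums run over $X$, $Y$, $X\vee Y$ and $X\wedge Y$,
where $X,Y\subseteq L$. That form follows on multiplying the functions by
indicators. The same can be done in our results, so we always sum over the
whole lattice.

The four functions theorem has an extension to more functions. For
$x=(x_1,\dots,x_m)\in L^m$ define $x^*\in L^m$ by
\[
x^*_j=\bigvee_{I\subseteq[m],\,|I|=j}\ \bigwedge_{i\in I}x_i .
\]
Given functions $f_1,\dots,f_m,g_1,\dots,g_m$ on $L$, write
$F(x)=\prod_if_i(x_i)$ and $G(x)=\prod_ig_i(x_i)$. Our standing hypothesis is
\begin{equation}\label{hyp}
F(x)\leq G(x^*)\qquad\text{for all }x\in L^m.
\end{equation}
The next result is the $2m$ functions theorem of Rinott and Saks~\cite{RS}
and of Aharoni and Keich~\cite{AK}.

\begin{theorem}\label{2mFT}
If \eqref{hyp} holds, then $\prod_iP(f_i;1)\leq\prod_iP(g_i;1)$.
\end{theorem}

To describe the finer results we need a little more notation. A \emph{class}
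in $L^m$ is a non-empty fibre of the map $x\mapsto x^*$. In $\mathcal{P}(n)$,
the set $x^*_j$ consists of the points lying in at least $j$ of the sets
$x_i$, so two tuples are in the same class when they cover each point equally
often. The sum $\sum_ir(x_i)$ is constant on a class $\cC$, and we denote it
by $r(\cC)$. For $m=2$, hypothesis \eqref{hyp} implies that
\begin{equation}\label{class}
\sum_{x\in\cC}F(x)\leq\sum_{x\in\cC}G(x)
\end{equation}
for every class $\cC$. This goes back to Reuter~\cite{Re} and to Lov\'asz and
Saks~\cite{LS}. It is the main step in~\cite{Ch} and in the multivariate
version of Theorem~\ref{q4FT} due to Chan and Pak~\cite{CP}. It also underlies
the recent Schur positive version of Chan, Chen, Pak and Soskin~\cite{CCPS}.
All of these results concern $m=2$, and we know of no coefficientwise result
under \eqref{hyp} for general $L$ and $m\geq3$.

For functions $f_1,\dots,f_\ell$ on $L$, let
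\[
P_{\max}(f_1,\dots,f_\ell;q)=\sum_{\cC}q^{r(\cC)}
\max_{x\in\cC}f_1(x_1)\cdots f_\ell(x_\ell),
\]
where $\cC$ runs over the classes in $L^\ell$. Note that
$P_{\max}(f;q)=P(f;q)$. Our first result extends Theorem~\ref{q4FT} to
every~$m$.

\begin{theorem}\label{main}
Let $m\geq2$ and suppose that \eqref{hyp} holds.
\begin{itemize}
\item[(i)] For every $1\leq\ell<m$,
\[
P_{\max}(f_1,\dots,f_\ell;q)\,P_{\max}(f_{\ell+1},\dots,f_m;q)
\ll\prod_{i=1}^mP(g_i;q).
\]
\item[(ii)] Let $p=2(3/2)^{\lceil\log_2m\rceil}-2$, so that
$1\leq p<3m^{0.585}$. Then
\[
\sum_{x\in\cC}F(x)^p\leq\Big(\sum_{x\in\cC}G(x)\Big)^p
\]
for every class $\cC$ in $L^m$. Consequently, for every $a$,
\[
[q^a]\prod_{i=1}^mP(f_i^p;q)\leq\Big([q^a]\prod_{i=1}^mP(g_i;q)\Big)^p.
\]
\end{itemize}
\end{theorem}

The exponent $p$ does not depend on $L$. For $m=2$ it equals $1$, and each
part gives Theorem~\ref{q4FT}. One would like to split the $f_i$ into $m$
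groups in (i), or to take $p=1$ in (ii). Either change would give the
following common generalization of Theorems~\ref{q4FT} and~\ref{2mFT}.

\begin{conjecture}\label{conj}
If \eqref{hyp} holds, then $\prod_iP(f_i;q)\ll\prod_iP(g_i;q)$.
\end{conjecture}

We do not claim this question as ours. When $L$ is a chain, \eqref{class}
compares the permanents of the matrices $(f_i(x_j))$ and $(g_i(x_j))$, and is
the conjecture for permanents of Rinott and Saks~\cite{RS}. We believe that a
refinement of this kind for general $L$ was proposed in~\cite{AK}. (Both
attributions are from memory, and no proof below depends on them.) Our second
result disproves Conjecture~\ref{conj}, and therefore also \eqref{class}, for
every $m\geq3$.

\begin{theorem}\label{counter}
Let $m\geq3$, $B>0$ and $1\leq p<12845/12844$. There are an integer $n$ and
functions on $\mathcal{P}(n)$ satisfying \eqref{hyp}, with every $f_i$ taking
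values in $\{0,1\}$, such that
\[
[q^n]\prod_{i=1}^mP(f_i;q)>B\Big([q^n]\prod_{i=1}^mP(g_i;q)\Big)^p.
\]
\end{theorem}

Thus two is the largest possible number of groups in Theorem~\ref{main}(i),
and an exponent greater than $1$ is necessary in Theorem~\ref{main}(ii) as
soon as $m\geq3$. We have not determined the best exponent, and we do not know
whether it is bounded.

The counterexample says nothing about chains. We cannot settle that case in
full, but we prove the following for every $m$.

\begin{theorem}\label{chains}
Let $L$ be a chain, suppose that \eqref{hyp} holds, and let $\cC$ be a class
in $L^m$. Then \eqref{class} holds in each of the following cases.
\begin{itemize}
\item[(i)] The tuples in $\cC$ have at most three distinct entries.
\item[(ii)] The $g_j$ are positive and $g_j/g_{j+1}$ is non-decreasing for
each $j<m$.
\end{itemize}
\end{theorem}

Theorems~\ref{main}, \ref{counter} and~\ref{chains} are proved in Sections~2,
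3 and~4 respectively. Section~2 uses a coupling lemma, which we deduce in the
appendix from a theorem of Gozlan, Roberto, Samson and Tetali~\cite{GRST}.

\section{Proof of Theorem~\ref{main}}

By Birkhoff's representation theorem, $L$ embeds as a sublattice of some
$\{0,1\}^n$ in such a way that $r$ becomes the sum of the coordinates; see the
appendix of~\cite{Ch}. Extending all functions by zero preserves \eqref{hyp}
and changes none of the quantities in Theorem~\ref{main}. So we may assume
that $L=\{0,1\}^n\subseteq\Z^n$.

Rounding of vectors is done coordinatewise. For $s\in\Z^n$ let $[s\geq j]$ be
the indicator vector of the coordinates in which $s$ is at least $j$. Put
\[
W(s)=\prod_{j=1}^mg_j([s\geq j])\qquad\text{for }s\in\{0,\dots,m\}^n,
\]
and $W(s)=0$ for all other $s$. Hypothesis \eqref{hyp} now reads
$F(x)\leq W(x_1+\dots+x_m)$, and the classes are the sets on which
$x_1+\dots+x_m$ is constant. For the rest of the section we fix
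$k\in\{0,\dots,m\}^n$ and write
\[
Z=\sum_{x_1+\dots+x_m=k}G(x).
\]
All functions on $\Z^n$ below are non-negative and finitely supported. We will
prove the following stronger statement.

\begin{theorem}\label{integer}
Let $d\geq1$ and $p_d=\sum_{b=0}^{d-1}(3/2)^b=2(3/2)^d-2$. Suppose that
$A_1,\dots,A_{2^d}$ are functions on $\Z^n$ with
$\prod_iA_i(s_i)\leq W(\sum_is_i)$ for all $s_1,\dots,s_{2^d}$. Then
\[
\sum_{s_1+\dots+s_{2^d}=k}\ \prod_iA_i(s_i)^{p_d}\leq Z^{p_d}.
\]
\end{theorem}

\begin{proof}[Theorem~\ref{integer} implies Theorem~\ref{main}]
For (i), let $A_1(s)$ be the maximum of $f_1(x_1)\cdots f_\ell(x_\ell)$ subject
to $x_1+\dots+x_\ell=s$, or zero if there is no such tuple. Define $A_2$ in the
same way from $f_{\ell+1},\dots,f_m$. The case $d=1$ gives
$\sum_sA_1(s)A_2(k-s)\leq Z$. Multiply by $q^{k_1+\dots+k_n}$ and sum over $k$.

For (ii), take $d=\lceil\log_2m\rceil$. Let $A_i=f_i$ for $i\leq m$, and let the
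remaining $A_i$ be the indicator of the origin. This gives the first
inequality. The second follows by summing over the classes with $r(\cC)=a$,
because $p\geq1$.
\end{proof}

Let $b\geq0$ and $M\geq1$ be integers. Call a function $h$ on $(\Z^n)^{2^b}$
\emph{$(b,M)$-admissible} if it has the form $h(s)=\prod_ih_i(s_i)$ and if, for
all $s$ and $s'$,
\[
h(s)h(s')\leq W(k+Mz)\,W(k-Mz),\qquad\text{where }z=\sum_i(s_i-s_i').
\]

\begin{lemma}\label{adm}
If $h$ is $(b,M)$-admissible and $\rho=(3/2)^b/M$, then
$\sum_sh(s)^\rho\leq Z^\rho$.
\end{lemma}

We first deduce Theorem~\ref{integer} from the lemma. Both proofs use the fact
that, for a non-negative function $\varphi$ of two variables and
$\alpha,\beta>0$,
\begin{equation}\label{mixed}
\sum_{u,v}\varphi(u,v)^{\alpha+\beta}\leq
\Big(\sum_u\max_v\varphi(u,v)^\alpha\Big)
\Big(\max_u\sum_v\varphi(u,v)^\beta\Big).
\end{equation}
Both also multiply two terms of a sum and exchange half of their factors, a
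device taken from~\cite{Ch}.

\begin{proof}[Lemma~\ref{adm} implies Theorem~\ref{integer}]
For $u,v\in(\Z^n)^{2^{d-1}}$ put
\[
\varphi(u,v)=\prod_iA_{2i-1}(v_i)A_{2i}(u_i-v_i).
\]
We must bound the sum of $\varphi(u,v)^{p_d}$ over all $v$ and all $u$ with
$\sum_iu_i=k$. Fix such a $u$. With $z=\sum_i(v_i-v_i')$ we have
\begin{align*}
\varphi(u,v)\varphi(u,v')
&=\prod_iA_{2i-1}(v_i)A_{2i}(u_i-v_i')\cdot
\prod_iA_{2i-1}(v_i')A_{2i}(u_i-v_i)\\
&\leq W(k+z)W(k-z).
\end{align*}
So $\varphi(u,\cdot)$ is $(d-1,1)$-admissible, and
$\sum_v\varphi(u,v)^\beta\leq Z^\beta$ for $\beta=(3/2)^{d-1}$. If $d=1$ there is
only one $u$, and we are done.

If $d\geq2$, the $2^{d-1}$ functions
$u_i\mapsto\max_{v_i}A_{2i-1}(v_i)A_{2i}(u_i-v_i)$ satisfy the hypothesis of
the theorem, and their product is $\max_v\varphi(u,v)$. The result follows by
induction on $d$ from \eqref{mixed} with $\alpha=p_{d-1}$.
\end{proof}

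To prove Lemma~\ref{adm} we use the Shannon entropy $H$. Recall Gibbs's
inequality: if $\varphi\geq0$ is finitely supported and $X$ is a random
variable with $\varphi(X)>0$, then
\begin{equation}\label{gibbs}
H(X)+\Ex\log\varphi(X)\leq\log\sum_x\varphi(x),
\end{equation}
with equality when the law of $X$ is proportional to $\varphi$. We also need
the following lemma, whose proof is in the appendix.

\begin{lemma}\label{coupling}
Let $\mu$ be a finitely supported probability measure on $\Z^n$. There are
random vectors $S,S'$, each with law $\mu$, such that $(S,S')$ has the same law
as $(S',S)$ and
\[
H\big(\lceil(a+S-S')/2\rceil\big)\geq H(S)\qquad\text{for every }a\in\Z^n.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{adm}]
We use induction on $b$. Let $b=0$, and assume that $h$ is not identically
zero. We split the $g_j$ into residue classes modulo $M$. For $c\in[M]$ put
\[
J_c=\{j\in[m]:j\equiv c\bmod M\},\qquad
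k^{c}=\sum_{j\in J_c}[k\geq j].
\]
For a tuple $y=(y_j)_{j\in J_c}$ let $G_c(y)=\prod_{j\in J_c}g_j(y_j)$, and let
$Z_c$ be the sum of $G_c(y)$ over the tuples with $\sum_jy_j=k^c$. (If $J_c$ is
empty then $Z_c=1$.) Since $\sum_ck^c=k$, we have $\prod_cZ_c\leq Z$.

Suppose that $z\in\Z^n$ and that both $k+Mz$ and $k-Mz$ lie in
$\{0,\dots,m\}^n$. Every $M$ consecutive elements of $[m]$ include exactly one
element of $J_c$, so
\[
\sum_{j\in J_c}[k\pm Mz\geq j]=k^c\pm z.
\]
List $J_c$ in increasing order. Define $Y_c(z)=(y_j)_{j\in J_c}$ by taking
$y_j=[k+Mz\geq j]$ in the odd positions of this list and $y_j=[k-Mz\geq j]$ in
the even positions. The entries in odd positions add up to
$\lceil(k^c+z)/2\rceil$, and those in even positions to
$\lfloor(k^c-z)/2\rfloor$. Hence $Y_c(z)$ has sum $k^c$, and it determines
$\lceil(k^c+z)/2\rceil$. Moreover,
\begin{equation}\label{regroup}
W(k+Mz)W(k-Mz)=\prod_{c=1}^MG_c(Y_c(z))\,G_c(Y_c(-z)).
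\end{equation}

Apply Lemma~\ref{coupling} with $\mu$ proportional to $h^{1/M}$, and put
$T=S-S'$. By admissibility $W(k\pm MT)>0$, so $Y_c(\pm T)$ are defined.
Lemma~\ref{coupling} gives $H(Y_c(T))\geq H(S)$ for every $c$. Since $T$ and
$-T$ have the same law, admissibility and \eqref{regroup} give
$\Ex\log h(S)\leq\sum_c\Ex\log G_c(Y_c(T))$. By \eqref{gibbs},
\begin{align*}
M\log\sum_sh(s)^{1/M}&=MH(S)+\Ex\log h(S)\\
&\leq\sum_c\big(H(Y_c(T))+\Ex\log G_c(Y_c(T))\big)
\leq\sum_c\log Z_c\leq\log Z.
\end{align*}
This proves the case $b=0$.

Now let $b\geq1$ and put $\varphi(u,v)=\prod_ih_{2i-1}(v_i)h_{2i}(u_i-v_i)$.
The function $u\mapsto\max_v\varphi(u,v)$ is $(b-1,M)$-admissible. For fixed
$u$ we have $\varphi(u,v)\varphi(u,v')=h(s)h(s')$, where
\[
(s_{2i-1},s_{2i})=(v_i,u_i-v_i'),\qquad(s'_{2i-1},s'_{2i})=(v_i',u_i-v_i).
\]
Here $\sum_i(s_i-s_i')=2\sum_i(v_i-v_i')$, so $\varphi(u,\cdot)$ is
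$(b-1,2M)$-admissible. The induction hypothesis and \eqref{mixed}, with
$\alpha=(3/2)^{b-1}/M$ and $\beta=\alpha/2$, complete the proof.
\end{proof}

\section{A counterexample to Conjecture~\ref{conj}}

We construct six functions on the subsets of a set $\Omega$ for which
\eqref{class} fails on the class of ordered partitions of $\Omega$ into three
parts. Let $t$ be a large integer and let $N=t^{1027}$. All implied constants
in this section are absolute. The index $i\in[3]$ is read modulo $3$, and $j$
runs over $[4]$.

An \emph{array} is a map $w:[4]^3\to[t^8]$. The set $\cA$ of arrays has size
$t^{512}$. The \emph{slice} $w_{ij}$ is the restriction of $w$ to the sixteen
cells whose $i$th coordinate is $j$. Slices have two properties that we need.
The four slices in one direction determine the array. On the other hand, a
collection of slices which omits one in each direction leaves some cell
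uncovered.

Let $K=[4t]\times[N]$, ordered lexicographically, and let
\[
\Sigma=\{\sigma\in[t]^3\times[4t]:\sigma_1+\sigma_2+\sigma_3+\sigma_4=4t\},
\]
so that $|\Sigma|=t^3$. A \emph{state} is a pair $\omega=(w,z)$, where $w$ is an
array and $z=(z_{ij})\in K^{12}$ is such that, for each $i$, the first
coordinates of $z_{i1},\dots,z_{i4}$ form an element of $\Sigma$. The number of
states is
\[
R=t^{521}N^{12}=t^{12845}.
\]

The set $\Omega$ is a disjoint union $\Omega_1\cup\Omega_2\cup\Omega_3$. Each
$\Omega_i$ is the disjoint union of a \emph{tag}, consisting of two disjoint
copies of $\cA$, and four \emph{slots} $(i,j)$, each a copy of
$[t^8]^{16}\times K$. We call the first component of a point in a slot its
\emph{label}. For a state $\omega=(w,z)$, let $T_i(\omega)\subseteq\Omega_i$
consist of
\begin{itemize}
\item $\{w\}$ in the first copy of $\cA$ and $\cA\setminus\{w\}$ in the second;
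\item $\{w_{ij}\}\times\{y\in K:y\leq z_{ij}\}$ in the slot $(i,j)$, for each $j$.
\end{itemize}
Put
\[
X_i(\omega)=T_i(\omega)\cup\big(\Omega_{i-1}\setminus T_{i-1}(\omega)\big),
\]
and let $f_i$ be the indicator of the family of all sets $X_i(\omega)$. The
triples $(X_1(\omega),X_2(\omega),X_3(\omega))$ are $R$ distinct ordered
partitions of $\Omega$, and $F=1$ on each of them.

To choose the $g_i$, consider three states $\omega^i=(w^i,z^i)$ and the sets
$X_1(\omega^1)$, $X_2(\omega^2)$, $X_3(\omega^3)$. No point lies in all three.
The sets of points lying in two of them and in none of them are, respectively,
\begin{equation}\label{DE}
D=\bigcup_i\big(T_i(\omega^i)\setminus T_i(\omega^{i+1})\big),\qquad
E=\bigcup_i\big(T_i(\omega^{i+1})\setminus T_i(\omega^i)\big).
\end{equation}
Let $\cD$ and $\cE$ be the families of all sets arising as $D$ and as $E$,
respectively.

If $w^i=w^{i+1}$, then $D$ and $E$ miss the tag of $\Omega_i$. Otherwise $D$
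meets its two copies of $\cA$ in $\{w^i\}$ and $\{w^{i+1}\}$, in this order, and
$E$ meets them in $\{w^{i+1}\}$ and $\{w^i\}$. In the slot $(i,j)$ there are
three possibilities.
\begin{itemize}
\item[(a)] If $w^i_{ij}\neq w^{i+1}_{ij}$, then each of $D$ and $E$ meets the
slot in a non-empty initial segment of $K$, with labels $w^i_{ij}$ and
$w^{i+1}_{ij}$ respectively.
\item[(b)] If $w^i_{ij}=w^{i+1}_{ij}$ and $z^i_{ij}=z^{i+1}_{ij}$, then both sets
miss the slot.
\item[(c)] Otherwise one of the sets misses the slot. The other meets it in an
interval $(y,y']$ with label $w^i_{ij}$, where
$\{y,y'\}=\{z^i_{ij},z^{i+1}_{ij}\}$.
\end{itemize}
The interval in (c) is not an initial segment, and it determines $y$ and $y'$.
We call it \emph{short} if $y$ and $y'$ have the same first coordinate, and
\emph{long} otherwise.

The \emph{type} of a set $S\in\cD\cup\cE$ records whether $S$ meets some tag
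and, for each slot, whether $S$ meets it in the empty set, a non-empty initial
segment, a short interval or a long interval. There are at most $2\cdot4^{12}$
types. Let $\nu(S)$ be the number of members of $\cD\cup\cE$ with the same type
as $S$.

\begin{lemma}\label{count}
There is an absolute constant $C$ with the following property. If $D$ and $E$
are given by \eqref{DE} and both belong to $\cD\cap\cE$, then
\[
\nu(D)\nu(E)\leq(CR/t)^2=C^2t^{1040}N^{24}.
\]
\end{lemma}

\begin{proof}[Lemma~\ref{count} implies Theorem~\ref{counter}]
For $S\in\cD\cap\cE$ put $u(S)=(CR/(t\nu(S)))^{1/2}$, and choose $\Lambda\geq1$
so that $\Lambda u(S)\geq1$ for all such $S$. Define $\gamma$ and $\delta$ on the
subsets of $\Omega$ by the following table.
\[
\begin{array}{c|c|c|c|c}
&S\in\cD\cap\cE&S\in\cD\setminus\cE&S\in\cE\setminus\cD&S\notin\cD\cup\cE\\ \hline
\gamma(S)&u(S)&\Lambda&0&0\\ \hline
\delta(S)&u(S)&0&\Lambda&0
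\end{array}
\]
Every pair in \eqref{DE} satisfies $\gamma(D)\delta(E)\geq1$. This follows from
the lemma if both sets lie in $\cD\cap\cE$, and from the choice of $\Lambda$
otherwise.

Let $g_1(S)=\delta(\Omega\setminus S)$, let $g_2=\gamma$, and let $g_3$ be the
indicator of $\{\emptyset\}$. If $F(x)\neq0$, then $F(x)=1$ and
$x^*=(\Omega\setminus E,D,\emptyset)$ for a pair as in \eqref{DE}. So \eqref{hyp}
holds. The sum of $F$ over the ordered partitions of $\Omega$, with empty parts
allowed, is at least $R=t^{12845}$. The corresponding sum of $G$ is
\[
\sum_{S\subseteq\Omega}\gamma(S)\delta(S)
=\frac{CR}{t}\sum_{S\in\cD\cap\cE}\frac1{\nu(S)}
\leq2\cdot4^{12}\,C\,t^{12844}.
\]

It remains to turn these sums into coefficients. Number the points of $\Omega$
as $0,1,2,\dots$, and replace the point $e$ by a block of $4^e$ new points. This
embeds the lattice of subsets of $\Omega$ in $\mathcal{P}(n)$, where
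$n=\sum_e4^e$. Extend the six functions by zero, which preserves \eqref{hyp}. By
the uniqueness of base $4$ expansions, three unions of blocks have total size
$n$ exactly when they partition $[n]$. So the two sums above are the
coefficients of $q^n$ in $\prod_iP(f_i;q)$ and $\prod_iP(g_i;q)$. Since
$12844p<12845$, taking $t$ large proves the theorem for $m=3$. For $m>3$, let
$f_i$ and $g_i$ be the indicator of $\{\emptyset\}$ for all $i>3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{count}]
Suppose first that some slot is missed by both $D$ and $E$. A member of $\cD$
of a given type is determined by three arrays and by its endpoints in $K$, one
for each initial segment and two for each short or long interval. The same
holds for $\cE$. By (a)--(c), each of the other eleven slots contributes at most
two endpoints to $D$ and $E$ together. Therefore
\[
\nu(D)\nu(E)=O\big(|\cA|^6(tN)^{22}\big)=O(t^{3094}N^{22})=O(t^{1040}N^{24}).
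\]

We next show that such a slot exists whenever $w^1,w^2,w^3$ are not all equal.
Choose $i$ so that $w^{i+2}$ differs from both $w^i$ and $w^{i+1}$, and choose
$j$ with $w^i_{ij}\neq w^{i+2}_{ij}$. Let $S$ be $D$ or $E$. As
$S\in\cD\cap\cE$, it also arises in the opposite role in \eqref{DE} from some
triple of states, with arrays $v^1,v^2,v^3$ say. Comparing the tags of
$\Omega_{i+1}$ and $\Omega_{i+2}$ in the two representations gives
\[
(v^{i+1},v^{i+2})=(w^{i+2},w^{i+1}),\qquad(v^{i+2},v^i)=(w^i,w^{i+2}).
\]
Hence $w^i=w^{i+1}$ and $v^i=v^{i+1}=w^{i+2}$. A point of $S$ in the slot $(i,j)$
would have label $w^i_{ij}$ by the first representation and $w^{i+2}_{ij}$ by the
second. So both $D$ and $E$ miss this slot.

In the remaining case $w^1=w^2=w^3$, both sets miss all the tags, and (c) holds
in all twelve slots. Let $c(S)$ be the number of cells of $[4]^3$ covered by the
slices whose slots $S$ meets. A member $S$ of $\cD\cup\cE$ which misses all the
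tags comes from three states with a common array. Given its type, it is
therefore determined by $c(S)$ entries of that array and by its intervals. There
are $O(tN^2)$ short intervals and $O(t^2N^2)$ long ones. So if $s$ of the twelve
intervals in $D$ and $E$ are short, then
\[
\nu(D)\nu(E)=O\big(t^{\,8c(D)+8c(E)+24-s}N^{24}\big).
\]
If $c(D)+c(E)\leq127$, the exponent of $t$ is at most $1040$, as required.

Otherwise $c(D)=c(E)=64$. Then there is an $i$ such that $D$ meets all four
slots $(i,j)$, so $z^{i+1}_{ij}<z^i_{ij}$ for every $j$. The first coordinates on
each side add up to $4t$, so they agree for every $j$, and the four intervals
are short. In the same way $E$ has four short intervals, and these lie in other
slots. Thus $s\geq8$, and the exponent of $t$ is again at most $1040$.
\end{proof}

\section{Proof of Theorem~\ref{chains}}

Let $L=\{0,1,\dots,n\}$, so that $\cC$ consists of the rearrangements of one
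tuple. In case (i) we may assume that $n=2$, by restricting to the entries that
occur and, if necessary, extending by zero. We may also assume that $F$ is not
identically zero on $\cC$.

Let $X$ be a random element of $\cC$ with law proportional to $F$. Its
\emph{tail matrix} $\pi$ has entries $\pi_{it}=\Prob(X_i\geq t)$ for $i\in[m]$ and
$t\in[n]$. Let $\pi^*$ be obtained by sorting each column of $\pi$ into
non-increasing order. Take $U$ uniform on $(0,1)$ and put
$\xi_i=|\{t:U<\pi_{it}\}|$. Then $\xi_i$ has the law of $X_i$, and $\xi^*$ has
tail matrix $\pi^*$. Since $\log F$ is a sum of functions of single entries,
\eqref{gibbs} and \eqref{hyp} give
\begin{equation}\label{quantile}
\log\sum_{x\in\cC}F(x)=H(X)+\Ex\log F(\xi)\leq H(X)+\Ex\log G(\xi^*).
\end{equation}

A \emph{comparison} of rows $i<j$ of a matrix replaces them by their entrywise
maximum and minimum, respectively. It preserves their sum and replaces their
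difference by its entrywise absolute value. A suitable finite sequence of
comparisons, for instance that of bubble sort, sorts all columns at once.

\begin{proof}[Proof of (i)]
It suffices to find a random $Y\in\cC$ with tail matrix $\pi^*$ and
$H(Y)\geq H(X)$. Indeed, then $\Ex\log G(Y)=\Ex\log G(\xi^*)$, and \eqref{class}
follows from \eqref{quantile} and \eqref{gibbs}. So it is enough to show that,
for any random $X\in\cC$, one comparison of its tail matrix can be realized
without decreasing the entropy.

Fix $i<j$, and for $a>b$ put
\[
\theta_{ab}=\Prob(X_i=a,X_j=b)-\Prob(X_i=b,X_j=a).
\]
The difference of rows $i$ and $j$ is
$(\theta_{10}+\theta_{20},\ \theta_{21}+\theta_{20})$. Suppose that we exchange
$X_i$ and $X_j$ with a probability depending only on the unordered pair
$\{X_i,X_j\}$. This operation is doubly stochastic, so it does not decrease the
entropy. It preserves the sum of the two rows and all the other rows, and it
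multiplies each $\theta_{ab}$ by a factor in $[-1,1]$ of our choice.

Changing all three signs if necessary, we may assume that $\theta_{20}\geq0$. If
$\theta_{10}+\theta_{20}<0$, replace $\theta_{10}$ by
$-\theta_{10}-2\theta_{20}$. This number has absolute value at most
$|\theta_{10}|$, and the replacement changes the sign of
$\theta_{10}+\theta_{20}$. Treating $\theta_{21}$ in the same way completes the
comparison.
\end{proof}

\begin{proof}[Proof of (ii)]
Write $g_j(x)=g_j(0)\exp\sum_{t=1}^x\lambda_{jt}$. By assumption each column of
$\lambda$ is non-increasing. For a real $m\times n$ matrix $\kappa$ put
\[
\Phi(\kappa)=G(0)\sum_{x\in\cC}\exp\sum_{i=1}^m\sum_{t=1}^{x_i}\kappa_{it},
\]
so that $\Phi(\lambda)=\sum_{x\in\cC}G(x)$. Permute the entries within each column
of $\lambda$ to obtain a matrix $\kappa$ with
$\sum_{i,t}\kappa_{it}\pi_{it}=\sum_{j,t}\lambda_{jt}\pi^*_{jt}$. The right-hand
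side of \eqref{quantile} then equals
\[
H(X)+\log G(0)+\sum_{i,t}\kappa_{it}\pi_{it},
\]
which is at most $\log\Phi(\kappa)$ by \eqref{gibbs}.

It remains to check that a comparison of rows $i<j$ does not decrease $\Phi$,
since then $\Phi(\kappa)\leq\Phi(\lambda)$. Terms with $x_i=x_j$ do not change.
Pair the other terms by exchanging $x_i$ and $x_j$. If these two entries are $a$
and $b$ with $a>b$, the pair contributes
\[
\cosh\Big(\frac12\sum_{t=b+1}^a(\kappa_{it}-\kappa_{jt})\Big)
\]
times a positive factor which the comparison preserves. Replacing each
difference by its absolute value cannot decrease this contribution.
\end{proof}

\appendix
\section{}

Here we prove Lemma~\ref{coupling}. We use the following result of Gozlan,
Roberto, Samson and Tetali~\cite[Section~2.2]{GRST}, which is an entropic form
of an inequality of Klartag and Lehec~\cite{KL}.

\begin{theorem}\label{displacement}
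Let $A$ and $B$ be bounded integer-valued random variables which are
non-decreasing functions of the same uniform random variable on $(0,1)$. Then
\[
H\big(\lfloor(A+B)/2\rfloor\big)+H\big(\lceil(A+B)/2\rceil\big)\geq H(A)+H(B).
\]
\end{theorem}

We pass to $\Z^n$ by the standard coordinate-by-coordinate coupling of Knothe.
For functional inequalities on $\Z^n$ obtained in this spirit, see~\cite{HKS}.
What matters for us is that one symmetric coupling works for every $a$.

\begin{proof}[Proof of Lemma~\ref{coupling}]
Let $Q_e(\,\cdot\mid s_{<e})$ be the quantile function of the $e$th coordinate
under $\mu$, given that the earlier coordinates equal $s_{<e}$. Take independent
uniform variables $U_1,\dots,U_n$ on $(0,1)$, and define recursively
\[
S_e=Q_e(U_e\mid S_{<e}),\qquad S'_e=Q_e(1-U_e\mid S'_{<e}).
\]
Both vectors have law $\mu$, and replacing every $U_e$ by $1-U_e$ exchanges them.

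Fix $a$, and put $V=\lceil(a+S-S')/2\rceil$ and $V'=\lceil(a+S'-S)/2\rceil$. Note
that $\lfloor(a+S-S')/2\rfloor=a-V'$. Given $\Pi_e=(S_{<e},S'_{<e})$, the
variables $a_e+S_e$ and $-S'_e$ are non-decreasing functions of $U_e$, which is
still uniform. Theorem~\ref{displacement} therefore gives
\[
H(V_e\mid\Pi_e)+H(V'_e\mid\Pi_e)\geq H(S_e\mid S_{<e})+H(S'_e\mid S'_{<e}).
\]
By symmetry the two terms on the left are equal, and so are the two on the
right. Since $V_{<e}$ is a function of $\Pi_e$, the chain rule yields
\[
H(V)\geq\sum_eH(V_e\mid\Pi_e)\geq\sum_eH(S_e\mid S_{<e})=H(S).\qedhere
\]
\end{proof}

\end{document}
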